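\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Estimating the moments of the $N$-soliton solution for the mKdV equation through constrained flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We allow solitons of both polarities in the constrained flow of the mKdV equation and use its integrals of motion to estimate the $N$-soliton solution during collisions. For equal polarities, every moment of real order $p>2$ is at most the sum of the moments of the separate solitons, and this bound is sharp for every $N$. For arbitrary polarities and $p\ge3$, the difference is a sum of pair terms whose signs are the products of the polarities.
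\end{abstract}

\section{Introduction}

The $N$-soliton solution of the mKdV equation
\begin{equation}\label{mkdv}
q_t=\tfrac14(q_{xxx}+6q^2q_x)
\end{equation}
has been obtained in many ways (see, for example, \cite{H,W,ZZ}). Zeng and Dai \cite{ZD}, following \cite{Z}, obtained it from the $x$- and $t$-constrained flows by setting the integrals of motion $F_j$ equal to zero. Their constraint makes $q$ positive, and the outcome is the classical determinant formula. This formula does not readily tell how large the field is while the solitons overlap. That is measured by the moments $\int|q|^p\,dx$, which give the skewness and kurtosis in soliton turbulence and are in general not conserved for $p>2$.

For two solitons it was found in \cite{P13} for the KdV equation, and in \cite{PS} for the mKdV equation, that the third and fourth moments fall in a collision of equal polarities. For opposite polarities they rise \cite{PS}. Slunyaev and Tarasova \cite{ST} computed the moments for synchronous collisions of many solitons of one polarity and estimated their fall in the small-dispersion regime. Sharp results for any number of solitons or gaps are known for the amplitude \cite{SP,Wr}. We know of no proof of the moment bounds for the mKdV equation with general $N$ and general phases.

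In the present paper we derive such bounds from the equations $F_j=0$. Let $q$ consist of $N\ge2$ solitons with distinct amplitudes $\mu_j$ and polarities $\ep_j=\pm1$, and let $Q_j=\mu_j\sech\mu_jx$. For equal polarities we show that, at all times and for all phases,
\begin{equation}\label{main}
\int_{\mathbb R}|q|^p\,dx<\sum_{j=1}^N\int_{\mathbb R}Q_j^p\,dx
=B\Big(\frac12,\frac p2\Big)\sum_{j=1}^N\mu_j^{p-1}\qquad\text{for every real }p>2,
\end{equation}
where $B$ is the beta function. The right-hand side is the supremum over the phases. For arbitrary polarities we prove the identity
\begin{equation}\label{pair}
\sum_{j=1}^N\int_{\mathbb R}Q_j^2G(Q_j)\,dx-\int_{\mathbb R}q^2G(|q|)\,dx
=\sum_{j<k}\ep_j\ep_kE_{jk},\qquad E_{jk}\ge0,
\end{equation}
with explicit $E_{jk}$. It holds for every $G\in C^1[0,\infty)\cap C^3(0,\infty)$ such that
\begin{equation}\label{adm}
G,\ G',\ G''\ge0,\qquad zG''(z)\ \text{is nondecreasing},
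\end{equation}
in particular for $G=z^{p-2}$ with $p\ge3$. It follows that, for $p\ge3$, (\ref{main}) holds for all phases if and only if the polarities are equal. For equal polarities it also follows that the high part of the field is controlled by the tall solitons alone, however many small ones are present.

An inequality of the type (\ref{main}) goes in the direction opposite to a Lieb--Thirring inequality. The sharp Lieb--Thirring inequalities for the one-dimensional Schr\"odinger operator were recently proved in \cite{RS,OA}. As in \cite{RS}, we add a total derivative and symmetrize the remainder. The integration over a real spectral parameter in Section 5 was suggested by \cite{OA}. No result of these papers is used.

\section{The constrained flow with polarities}

We first put signs into the constraint of \cite{ZD}. Fix
$$0<\la_1<\dots<\la_N,\qquad \mu_j=2\la_j,\qquad \La=\diag(\la_j),\qquad E=\diag(\ep_j).$$
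The $x$-constrained flow for real $\psi_{1j},\psi_{2j}$ is
\begin{equation}\label{flow}
\psi_{1j,x}=-\la_j\psi_{1j}+q\psi_{2j},\quad
\psi_{2j,x}=-q\psi_{1j}+\la_j\psi_{2j},\quad
q=\frac12\sum_{j=1}^N\ep_j(\psi_{1j}^2+\psi_{2j}^2).
\end{equation}
The case $E=I$ is that of \cite{ZD}. With $\phi_j=\psi_{1j}+i\psi_{2j}$ and $\Phi=(\phi_1,\dots,\phi_N)^T$, it reads
\begin{equation}\label{cflow}
\Phi_x=-\La\bar\Phi-iq\Phi,\qquad q=\tfrac12\Phi^\dagger E\Phi,
\end{equation}
where $\dagger$ denotes the conjugate transpose. We consider the orbits for which $\Phi\to0$ as $x\to+\infty$ and no $\phi_j$ is identically zero. Since $\phi_j$ solves a linear system, it then vanishes nowhere.

Set
$$q_j=\frac{\ep_j}2(\psi_{1j}^2+\psi_{2j}^2),\qquad
r_j=\frac{\ep_j}2(\psi_{2j}^2-\psi_{1j}^2),\qquad s_j=\ep_j\psi_{1j}\psi_{2j}.$$
Then $q=\sum_jq_j$, the sign of $q_j$ is $\ep_j$, and
\begin{equation}\label{qrs}
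q_{j,x}=\mu_jr_j,\qquad r_{j,x}=\mu_jq_j-2qs_j,\qquad s_{j,x}=2qr_j .
\end{equation}
As $r_j^2+s_j^2=q_j^2$, we may write $r_j=q_j\cos\theta_j$ and $s_j=q_j\sin\theta_j$. Define
$$c_{jk}=\cos(\theta_j-\theta_k),\qquad d_{jk}=\mu_j^2+\mu_k^2-2\mu_j\mu_kc_{jk}.$$
For $j\ne k$ we have $d_{jk}>0$. Using $q_jq_kc_{jk}=r_jr_k+s_js_k$ and (\ref{qrs}), one finds
$$(q_jq_kd_{jk})_x=(\mu_j^2-\mu_k^2)(q_{j,x}q_k-q_jq_{k,x}),\qquad
(\mu_js_j-qq_j)_x=q_{j,x}q-q_jq_x .$$
Hence
$$\mu_js_j-qq_j-\sum_{k\ne j}\frac{q_jq_kd_{jk}}{\mu_j^2-\mu_k^2}$$
is an integral of motion. For $E=I$ it is $F_j/\la_j^2$ in the notation of \cite{ZD}. On our orbits it is zero. Multiplying by arbitrary numbers $f_j$ and summing over $j$, we obtain
\begin{equation}\label{F}
\sum_jf_j\mu_js_j=q\sum_jf_jq_j+\sum_{j<k}q_jq_kd_{jk}\frac{f_j-f_k}{\mu_j^2-\mu_k^2}.
\end{equation}
The $f_j$ may depend on $x$. The choice $f_j=1$, together with (\ref{qrs}), gives
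\begin{equation}\label{tr}
q^2=\sum_j\mu_js_j,\qquad q_x=\sum_j\mu_jr_j,\qquad q_{xx}+2q^3=\sum_j\mu_j^2q_j .
\end{equation}

\section{Constructing the $N$-soliton solution with arbitrary polarities}

We now show that these orbits are exactly the $N$-soliton solutions with amplitudes $\mu_j$ and polarities $\ep_j$. The resulting formula is the classical one \cite{H,W}, and a similar classification for the cubic Schr\"odinger system is given in \cite{GLW}. We include the derivation because the identities obtained along the way are needed below.

For real $\alpha_j\ne0$, which we call the phases, let
$$\Psi_j=\alpha_je^{-\la_jx-\la_j^3t},\qquad C_{jk}=\frac{\Psi_j\Psi_k}{\la_j+\la_k},\qquad V=\frac14CE .$$
The matrix $C$ is positive definite, so $V$ has real eigenvalues. Thus we can set
\begin{equation}\label{sol}
Z=(I-iV)^{-1},\qquad U=2Z-I=(I+iV)Z,\qquad \Phi=Z\Psi .
\end{equation}
Notice that
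$$V_x=-\tfrac14\Psi\Psi^TE=-(\La V+V\La),\qquad EZ=Z^TE,\qquad \bar U\Phi=\bar\Phi .$$
It follows that
$$\Phi_x=-Z\big[i(\La V+V\La)+\La(I-iV)\big]\Phi=-U\La\Phi,$$
\begin{equation}\label{rank}
U\La-\La\bar U=2iZ(\La V+V\La)\bar Z=\frac i2\Phi\Phi^\dagger E,\qquad
U_x=-\frac i2\Phi\Phi^TE .
\end{equation}
Applying the first identity in (\ref{rank}) to $\Phi$, we see that $\Phi$ satisfies (\ref{cflow}).

As $x\to+\infty$ we have $V\to0$. As $x\to-\infty$ both $V^{-1}$ and $V^{-1}\Psi$ tend to zero exponentially, and $Z=(V^{-1}-iI)^{-1}V^{-1}$. So $\Phi$ decays exponentially at both ends, and $U\to\pm I$ as $x\to\pm\infty$. The diagonal entries of (\ref{rank}) give $q_j=2\la_j\im U_{jj}$ and $U_{jj,x}=s_j+ir_j$. By the latter and (\ref{tr}),
\begin{equation}\label{norm}
\int_{\mathbb R}s_j\,dx=2,\qquad \int_{\mathbb R}q^2\,dx=2\sum_j\mu_j .
\end{equation}

Let $\Theta=2\im\ln\det(I-iV)$. Since $V_t=-(\La^3V+V\La^3)$, we have
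$$\Theta_x=2\im\tr\La U=q,\qquad \Theta_t=2\im\tr\La^3U=\sum_j\la_j^2q_j=\tfrac14(q_{xx}+2q^3).$$
Therefore
\begin{equation}\label{det}
q=2\p_x\im\ln\det(I-iV)
\end{equation}
solves (\ref{mkdv}). For $N=1$ it is a translate of $\ep_1Q_1$. Time only changes the phases, so from now on we take $t=0$.

Conversely, take any orbit of the kind described in Section 2. The origin is a hyperbolic equilibrium of (\ref{flow}), so $q$ decays exponentially at $+\infty$. Hence $\tilde\psi_{nj}=e^{\la_jx}\psi_{nj}$, $n=1,2$, are bounded there and satisfy
$$\tilde\psi_{1j}=\alpha_j-\int_x^\infty q\tilde\psi_{2j}\,dy,\qquad
\tilde\psi_{2j}=\int_x^\infty e^{-\mu_j(y-x)}q\tilde\psi_{1j}\,dy$$
for some $\alpha_j\ne0$, with $q=\frac12\sum_j\ep_je^{-\mu_jx}(\tilde\psi_{1j}^2+\tilde\psi_{2j}^2)$. By Gronwall's inequality this Volterra system has at most one solution that is bounded near $+\infty$. The orbit (\ref{sol}) with the same $\alpha_j$ gives such a solution, so the two orbits coincide.

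Finally we send one soliton away from the others. The expansion in principal minors reads
$$\det(I-iV)=\sum_{\mathcal S\subset\{1,\dots,N\}}c_{\mathcal S}\prod_{j\in\mathcal S}(-i\ep_j\Psi_j^2),\qquad c_{\mathcal S}>0,$$
with constants $c_{\mathcal S}$ depending only on the $\la_j$. Let $\alpha_l\to0$ with the other phases fixed. On bounded intervals $q$ tends to the $(N-1)$-soliton solution $\tilde q$ obtained by omitting the index $l$. Next put $x=x_l+y$, where $\Psi_l^2(x_l)=1$, so that $x_l\to-\infty$. Divide the determinant by $\prod_{j\ne l}(-i\ep_j\Psi_j^2)$, which does not change (\ref{det}). On bounded intervals of $y$ the quotient tends, together with its derivative, to $c'-i\ep_lc''e^{-\mu_ly}$ with $c',c''>0$. So there $q$ tends to a translate of $\ep_lQ_l$. The two intervals are eventually disjoint, and thus for every continuous $F\ge0$
\begin{equation}\label{sep}
\liminf_{\alpha_l\to0}\int_{\mathbb R}F(|q|)\,dx\ge\int_{\mathbb R}F(|\tilde q|)\,dx+\int_{\mathbb R}F(Q_l)\,dx .
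\end{equation}
By induction, the supremum of $\int F(|q|)\,dx$ over the phases is at least $\sum_j\int F(Q_j)\,dx$.

\section{Deriving the moment identity from the integrals of motion}

Let $G$ satisfy (\ref{adm}). For $y\in\mathbb R$ and $\mu>0$ define
$$T(y,\mu)=\int_0^1G(z)\,du,\qquad S(y,\mu)=\int_0^1\frac{u^2G'(z)}z\,du,\qquad
z=\sqrt{y^2u^2+\mu^2(1-u^2)} .$$
We have $z\ge\mu\sqrt{1-u^2}$, and $G'$ and $zG''$ are locally bounded. So we may differentiate $T$ twice in $y$ under the integral sign. Doing so once, and also integrating $\p_u(uG(z))$ over $[0,1]$, we get
\begin{equation}\label{T}
T_y=yS,\qquad T=G(|y|)+(\mu^2-y^2)S .
\end{equation}
The substitution $u=\tanh\mu_jx$ shows that
\begin{equation}\label{one}
\int_{\mathbb R}Q_j^2G(Q_j)\,dx=2\mu_jT(0,\mu_j).
\end{equation}
Set
$$\chi(y,\mu)=\int_0^1T_y(vy,\mu)\,dv,\qquad g=\chi_y,\qquad f=T+yT_y .$$
Then $y\chi=T-T(0,\mu)$ and $\chi+yg=T_y$. Together with (\ref{T}) this gives
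\begin{equation}\label{f}
f=T(0,\mu)+2y\chi+y^2g=G(|y|)+\mu^2S,\qquad yf-\mu^2T_y=yG(|y|).
\end{equation}

We write $\chi_j,g_j,f_j$ for the values of these functions at $(y,\mu)=(q,\mu_j)$, and consider
$$W=\sum_j\chi_j\mu_jr_j .$$
By (\ref{qrs}),
$$W_x=\sum_j\chi_j\mu_j(\mu_jq_j-2qs_j)+q_x\sum_jg_j\mu_jr_j .$$
On the other hand, (\ref{tr}) yields
$$q_x\mu_jr_j+q^2\mu_js_j=\sum_k\mu_j\mu_kq_jq_kc_{jk}
=\mu_j^2qq_j-\sum_{k\ne j}q_jq_k\mu_j(\mu_j-\mu_kc_{jk}).$$
Inserting this into $W_x$ and using the first expression for $f$ in (\ref{f}), we find
\begin{align*}
\sum_jT(0,\mu_j)\mu_js_j-W_x={}&\sum_jf_j\mu_js_j-\sum_j\mu_j^2T_y(q,\mu_j)q_j\\
&+\sum_j\sum_{k\ne j}q_jq_kg_j\mu_j(\mu_j-\mu_kc_{jk}).
\end{align*}
Now apply (\ref{F}) to the first sum on the right. By the last identity in (\ref{f}), the single sums add up to $\sum_jq_j\,qG(|q|)=q^2G(|q|)$. Collecting the terms of each pair, we arrive at
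\begin{equation}\label{loc}
\sum_jT(0,\mu_j)\mu_js_j-W_x-q^2G(|q|)=\sum_{j<k}q_jq_kK_{jk},
\end{equation}
where
\begin{equation}\label{K}
K_{jk}=d_{jk}\frac{f_j-f_k}{\mu_j^2-\mu_k^2}+(\mu_j-\mu_k)(\mu_jg_j-\mu_kg_k)+\mu_j\mu_k(g_j+g_k)(1-c_{jk}).
\end{equation}

We now show that the three terms in (\ref{K}) are nonnegative. In fact, $\mu^2/z$ is strictly increasing in $\mu$ and $G'(z)\ge0$ is nondecreasing in $\mu$. So $f=G(|y|)+\mu^2S$ is nondecreasing in $\mu$, and strictly increasing if $G'>0$ on $(0,\infty)$. This settles the first term.

For the other two terms we need that $g\ge0$ and that $\mu g$ is nondecreasing in $\mu$. Since $g=\int_0^1vT_{yy}(vy,\mu)\,dv$, it is enough to check that $\mu\,\p_y^2G(z)$ is nonnegative and nondecreasing in $\mu$ for each $y$ and each $u\in(0,1)$. Put
$$\sigma=\frac{\mu^2(1-u^2)}{z^2}\in(0,1],\qquad H(z)=zG''(z).$$
We have $z_y^2=u^2(1-\sigma)$, $z_{yy}=u^2\sigma/z$ and $\mu=z\sqrt{\sigma/(1-u^2)}$. Hence
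$$\mu\,\p_y^2G(z)=\frac{u^2}{\sqrt{1-u^2}}\,P,\qquad P=H(z)\sigma^{1/2}(1-\sigma)+G'(z)\sigma^{3/2}\ge0 .$$
From $\mu z_\mu=z\sigma$ and $\mu\sigma_\mu=2\sigma(1-\sigma)$ it follows that
$$\mu P_\mu=\sigma^{1/2}\Big[\big(zH'(z)+3G'(z)\big)\sigma(1-\sigma)+H(z)(1-2\sigma)^2\Big],$$
which is nonnegative by (\ref{adm}). Therefore $K_{jk}\ge0$, and $K_{jk}>0$ if $G'>0$ on $(0,\infty)$.

Since $W\to0$ at both ends, we may integrate (\ref{loc}) and use (\ref{norm}) and (\ref{one}). This proves (\ref{pair}) with
\begin{equation}\label{E}
E_{jk}=\int_{\mathbb R}|q_jq_k|K_{jk}\,dx .
\end{equation}
For example, $G=z^2$ gives $g=1/3$, $f=y^2+2\mu^2/3$ and $K_{jk}=d_{jk}$, so that
$$\frac43\sum_j\mu_j^3-\int_{\mathbb R}q^4\,dx=\sum_{j<k}\ep_j\ep_k\int_{\mathbb R}|q_jq_k|d_{jk}\,dx .$$

Take $G=z^{p-2}$ with $p\ge3$. Then all $E_{jk}$ are positive. For equal polarities we obtain (\ref{main}), and (\ref{sep}) shows that it is sharp. For two solitons of opposite polarities we obtain the strict reverse inequality, whatever the phases. If $N$ solitons include two of opposite polarities, we start from these two and add the others one at a time by means of (\ref{sep}). This gives phases for which (\ref{main}) fails. So for $p\ge3$ the bound (\ref{main}) holds for all phases if and only if the polarities are equal.

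From now on the polarities are equal. Replacing $(\psi_{2j},q,E)$ by $(-\psi_{2j},-q,-E)$ if necessary, we take $E=I$. Let $c>0$ and $G=(z-c)_+^2$. This $G$ is not in $C^3$, but its averages $\int G(ze^{-v})\varrho(v)\,dv$, with a smooth compactly supported probability density $\varrho$, satisfy (\ref{adm}). Letting $\varrho$ concentrate at $0$, we get from (\ref{pair}) and (\ref{one})
\begin{equation}\label{tail}
\int_{\mathbb R}q^2(q-c)_+^2\,dx\le\sum_j\int_{\mathbb R}Q_j^2(Q_j-c)_+^2\,dx\le2\sum_{\mu_j>c}\mu_j(\mu_j-c)^2 .
\end{equation}
The first inequality is sharp by (\ref{sep}). In particular, for $b>c$ the set $\{x:q\ge b\}$ has length at most
$$\frac2{b^2(b-c)^2}\sum_{\mu_j>c}\mu_j(\mu_j-c)^2,$$
regardless of the number and positions of the solitons with $\mu_j\le c$.

The identity (\ref{loc}) also gives a bound on any interval $J$. By (\ref{tr}) we have $0<q\le\mu_N$. Hence $0\le q\chi_j\le G(\mu_N)$ and $|W|\le\mu_NG(\mu_N)$. With $\nu_j=\frac12\int_Js_j\,dx$ it follows that
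$$\int_Jq^2G(q)\,dx\le\sum_j\nu_j\int_{\mathbb R}Q_j^2G(Q_j)\,dx+2\mu_NG(\mu_N).$$
The last term depends only on $G$ and the largest amplitude, and not on the number of solitons or on $J$.

\section{Estimating the moments of order between two and four}

For $2<p<3$ the function $z^{p-2}$ does not satisfy (\ref{adm}). We therefore give a different proof of (\ref{main}), which covers $2<p<4$.

For $E=I$ the matrix $U$ is symmetric and unitary, and $\Phi^T=\Phi^\dagger U$. Set $L=U\La$ and $A=\frac12(L+L^\dagger)$. Then (\ref{rank}) becomes
\begin{equation}\label{L}
L=A+\frac i4\Phi\Phi^\dagger,\qquad L_x=-\frac i2\Phi\Phi^\dagger L .
\end{equation}
For $\zeta=\xi+i\eta$ in the upper half-plane $\Pi$ define
$$\rho(\zeta)=\frac14\Phi^\dagger(A-\zeta)^{-1}\Phi=\sum_{l=1}^n\frac{\beta_l}{\xi_l-\zeta},\qquad
\kappa=\frac{|\rho|^2}{1+|\rho|^2}.$$
Here the $\xi_l$ are real and distinct, $\beta_l>0$, and $\sum_l\beta_l=m$, where $m=q/2$. For $N\ge2$ we have $n\ge2$ at every $x$. Otherwise $\Phi$ would be an eigenvector of $A$, hence of $L$ and $L^\dagger$, and hence of $L^\dagger L=\La^2$. This is impossible, because no $\phi_j$ vanishes.

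We first show that $\kappa$ is a conserved density. Let
$$D_+=\det(L-\zeta),\qquad D_-=\det(L^\dagger-\zeta),$$
so that $D_\pm=(1\pm i\rho)\det(A-\zeta)$. By (\ref{L}), for $\zeta$ outside the spectrum of $L$,
$$\frac{D_-}{D_+}=1-\frac i2\Phi^\dagger(L-\zeta)^{-1}\Phi,\qquad
\frac{D_{+,x}}{D_+}=-\frac i2\Phi^\dagger L(L-\zeta)^{-1}\Phi=-iq+\zeta\Big(\frac{D_-}{D_+}-1\Big).$$
Since $D_\pm$ are polynomials and $D_-(\zeta)=\overline{D_+(\bar\zeta)}$, we obtain for all $\zeta$
$$D_{\pm,x}=(\mp iq-\zeta)D_\pm+\zeta D_\mp .$$
Consequently
$$\p_x\ln\big(|D_+|^2+|D_-|^2\big)=-\frac{2\xi|D_+-D_-|^2}{|D_+|^2+|D_-|^2}=-4\xi\kappa .$$
As $L\to\pm\La$ for $x\to\pm\infty$, this gives
\begin{equation}\label{add}
\int_{\mathbb R}\kappa\,dx=\frac1{2\xi}\sum_{j=1}^N\ln\left|\frac{\zeta+\la_j}{\zeta-\la_j}\right|,\qquad\xi\ne0 .
\end{equation}
So $\int\kappa\,dx$ is the sum of the corresponding integrals for the $N$ single solitons.

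The function $v=-m/\rho$ is rational, real on the real axis, and maps $\Pi$ into itself. It therefore has the form
\begin{equation}\label{v}
v(\zeta)=\zeta-a+\sum_{l=1}^{n-1}\frac{\gamma_l}{\tau_l-\zeta},\qquad\gamma_l>0,
\end{equation}
with real $a$ and distinct real $\tau_l$. Moreover $\kappa=m^2/(m^2+|v|^2)$. For a single soliton $v=\zeta-a$. Introduce
$$e(m,\eta)=\frac{\pi m^2}\eta-\frac{\pi m^2}{\sqrt{m^2+\eta^2}},\qquad
\tilde e(x,\eta)=\frac{\pi m^2}\eta-\int_{\mathbb R}\kappa\,d\xi .$$
For a single soliton $\tilde e=e(m,\eta)$. In general $\tilde e\ge0$, because
$$\kappa\le|\rho|^2\le m\sum_l\frac{\beta_l}{|\xi_l-\zeta|^2}.$$
Let $m_j=Q_j/2$. From (\ref{norm}), (\ref{add}) and Tonelli's theorem we get
$$\int_{\mathbb R}\tilde e(x,\eta)\,dx=\sum_j\int_{\mathbb R}e(m_j,\eta)\,dx .$$
For $2<p<4$, scaling gives $\int_0^\infty\eta^{p-2}e(m,\eta)\,d\eta=c_pm^p$ with $0<c_p<\infty$. Multiplying by $\eta^{p-2}$ and using Tonelli's theorem again, we find
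\begin{equation}\label{def}
c_p\Big(\sum_j\int_{\mathbb R}m_j^p\,dx-\int_{\mathbb R}m^p\,dx\Big)=\int_{\mathbb R}\mathcal D\,dx,
\end{equation}
where $\mathcal D=\int_0^\infty\eta^{p-2}(\tilde e-e)\,d\eta$, that is,
$$\mathcal D=\iint_\Pi\eta^{p-2}\left[\frac{m^2}{m^2+|\zeta-a|^2}-\frac{m^2}{m^2+|v(\zeta)|^2}\right]d\xi\,d\eta .$$
By (\ref{v}) the bracket is $O(|\zeta|^{-4})$ at infinity, so this integral converges absolutely for $p<4$. Write
$$\frac{m^2}{m^2+X^2}=\int_X^\infty\frac{2m^2R\,dR}{(m^2+R^2)^2}.$$
For fixed $\zeta$ the bracket becomes an integral in $R$ of a function of constant sign. So Fubini's theorem applies and gives
\begin{equation}\label{layer}
\mathcal D=\int_0^\infty\frac{2m^2R}{(m^2+R^2)^2}\big(\Omega_0(R)-\Omega(R)\big)\,dR,
\end{equation}
with
$$\Omega(R)=\iint_{\Pi\cap\{|v|<R\}}\eta^{p-2}\,d\xi\,d\eta,\qquad
\Omega_0(R)=\iint_{\Pi\cap\{|\zeta-a|<R\}}\eta^{p-2}\,d\xi\,d\eta .$$

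We now show that, for every $v$ of the form (\ref{v}) with $n\ge2$ and every $p>2$,
\begin{equation}\label{area}
\Omega(R)<\Omega_0(R)\qquad\text{for all but finitely many }R>0 .
\end{equation}
The unweighted case $p=2$ is related to the rational Ahlfors functions of \cite{FY}, but we need the weight and argue directly.

For $w\in\Pi$ the equation $v(\zeta)=w$ has $n$ roots $\zeta_l(w)$, all in $\Pi$. Their sum is $w+a+\sum_l\tau_l$. Thus $y_l=\im\zeta_l>0$ and $Y=\im w$ satisfy $\sum_ly_l=Y$. Set
$$h=Y-Y^{1-p}\sum_{l=1}^ny_l^p,\qquad 0<h\le Y .$$
Away from the finitely many critical values of $v$, the $y_l$ are locally harmonic. The function $(y,Y)\mapsto y^pY^{1-p}$ is convex for $y,Y>0$, so $\Delta h\le0$ there.

Since $v'\ge1$ on the real axis, no critical value is real. The sum $\sum_l|\zeta_l'|$ is bounded on the closure of $\Pi$ outside any neighbourhood of the critical values; at infinity it tends to $1$. Near a critical value $w_0$ it is $o(|w-w_0|^{-1})$. Also $|\nabla h|\le{\rm const}\,(1+\sum_l|\zeta_l'|)$. Therefore small circles around the critical values contribute nothing in the limit in Green's formula.

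Let $R$ differ from the moduli of the critical values, and let $\Gamma$ be the half-circle $|w|=R$ in $\Pi$. We have
$$\Delta(Y^{p-1}h)=\Delta\Big(Y^p-\sum_ly_l^p\Big)=p(p-1)\Big(Y^{p-2}-\sum_ly_l^{p-2}|\zeta_l'|^2\Big).$$
Integrate this over the half-disc $|w|<R$ and change variables by $\zeta=\zeta_l(w)$. The gradient of $Y^{p-1}h$ is $O(Y^{p-1})$ near the real axis, so there is no flux through it. We obtain
\begin{equation}\label{in}
p(p-1)\big(\Omega_0(R)-\Omega(R)\big)=\int_\Gamma\p_{|w|}(Y^{p-1}h)\,|dw| .
\end{equation}

To find the sign of the right-hand side we use the exterior region $\Pi_R=\Pi\cap\{|w|>R\}$ and the function
$$\omega=\Big(\frac{R^2Y}{|w|^2}\Big)^{p-1}.$$
As $Y/|w|^2$ is positive and harmonic, with nonvanishing gradient, and $p>2$, we have $\Delta\omega>0$. On $\Gamma$ we have $\omega=Y^{p-1}$ and $\p_{|w|}\omega=-\p_{|w|}Y^{p-1}$. Green's formula then gives
\begin{align}
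\int_\Gamma\p_{|w|}(Y^{p-1}h)\,|dw|&=\int_\Gamma\big(\omega\,\p_{|w|}h-h\,\p_{|w|}\omega\big)\,|dw|\nonumber\\
&=\iint_{\Pi_R}\big(h\,\Delta\omega-\omega\,\Delta h\big)>0 .\label{out}
\end{align}
The other boundary terms vanish. Indeed, away from the critical values
$$h|\nabla\omega|+\omega|\nabla h|=O\big(Y^{p-1}|w|^{2-2p}\big)\qquad\text{in }\Pi_R .$$
So the line $Y=\delta$ contributes $O(\delta^{p-1})$, and a large half-circle $|w|=R_1$ contributes $O(R_1^{2-p})$. Formulas (\ref{in}) and (\ref{out}) prove (\ref{area}).

By (\ref{layer}) and (\ref{area}), $\mathcal D>0$ at every $x$. Then (\ref{def}) gives (\ref{main}) for $2<p<4$. Together with Section 4 and (\ref{sep}), we conclude that for $N\ge2$ solitons of equal polarities and every real $p>2$
$$\sup_{\alpha_1,\dots,\alpha_N}\int_{\mathbb R}|q|^p\,dx=B\Big(\frac12,\frac p2\Big)\sum_{j=1}^N(2\la_j)^{p-1},$$
and that the supremum is not attained. For the third and fourth moments this reads
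$$\int_{\mathbb R}|q|^3\,dx<2\pi\sum_j\la_j^2,\qquad \int_{\mathbb R}q^4\,dx<\frac{32}3\sum_j\la_j^3 .$$

\section{Conclusion}

We have described all polarities by one constrained flow and used its integrals of motion to obtain the sharp bound (\ref{main}), the pair identity (\ref{pair}) and the bound (\ref{tail}) for the high part of the field. Only the $x$-constrained flow enters the estimates, so they hold for the $N$-soliton solutions of every equation of the mKdV hierarchy. Breathers and multiple eigenvalues are not covered. We have not obtained a pair identity with signs for $2<p<3$, and we do not know whether the bound for equal polarities extends from (\ref{adm}) to every convex nondecreasing $G$.

\begin{thebibliography}{99}
\bibitem{H} R. Hirota, Exact solution of the modified Korteweg--de Vries equation for multiple collisions of solitons, J. Phys. Soc. Japan 33 (1972) 1456.
\bibitem{W} M. Wadati, The modified Korteweg--de Vries equation, J. Phys. Soc. Japan 34 (1973) 1289.
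\bibitem{ZZ} D. Zhang, S. Zhao, Y. Sun and J. Zhou, Solutions to the modified Korteweg--de Vries equation, arXiv:1203.5851.
\bibitem{ZD} Y. Zeng and H. Dai, Constructing $N$-soliton solution for the mKdV equation through constrained flows, arXiv:nlin/0111047.
\bibitem{Z} Y. Zeng, Deriving $N$-soliton solutions via constrained flows, arXiv:nlin/0002047.
\bibitem{P13} E. Pelinovsky, E. Shurgalina, A. Sergeeva, T. Talipova, G. El and R. Grimshaw, Two-soliton interaction as an elementary act of soliton turbulence in integrable systems, Phys. Lett. A 377 (2013) 272.
\bibitem{PS} E. Pelinovsky and E. Shurgalina, Two-soliton interaction within the framework of the modified Korteweg--de Vries equation, Radiophys. Quantum Electron. 57 (2015) 737; arXiv:1409.4997.
\bibitem{ST} A. Slunyaev and T. Tarasova, Statistical properties of extreme soliton collisions, arXiv:2208.06220.
\bibitem{SP} A. Slunyaev and E. Pelinovsky, Role of multiple soliton interactions in the generation of rogue waves: the modified Korteweg--de Vries framework, Phys. Rev. Lett. 117 (2016) 214501.
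\bibitem{Wr} O. C. Wright, Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg--de Vries equation, arXiv:2607.01348.
\bibitem{RS} L. Read and M. R. Schulz, The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues, arXiv:2609.10478.
\bibitem{OA} OpenAI, Sharp one-dimensional Lieb--Thirring constants, preprint (2026), github.com/openai/math.
\bibitem{GLW} Y. Guo, Y. Luo and J. Wei, Complete classification and nondegeneracy of $N$-component cubic nonlinear Schr\"odinger system in $\mathbb R$, arXiv:2606.16544.
\bibitem{FY} M. Fortier Bourque and M. Younsi, Rational Ahlfors functions, arXiv:1307.5042.
\end{thebibliography}

\end{document}
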